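\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\co}{\operatorname{co}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}

\title[Hypergeometric functions in infinite rank]
{Limits of hypergeometric functions of type BC and type A in infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_\lambda$ be the Heckman-Opdam hypergeometric function of type $BC_n$ or $A_{n-1}$. We determine which sequences of bounded functions $F_{\lambda(n)}$ converge as $n\to\infty$: they do so if and only if an elementary product built from $\lambda(n)$ converges. The spectral parameters are complex, and the multiplicities of the roots $e_i$ and $2e_i$ may depend on $n$ in any way. For fixed multiplicities we describe all limits. Their modulus is given by a canonical product, their phase is an arbitrary continuous function, and the limits of type BC are the symmetrized limits of type A.

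This gives a Vershik-Kerov theorem for the classical symmetric spaces of non-compact type. We also prove that every Olshanski spherical function of a non-compact Grassmannian of infinite rank, positive definite or not, is a limit of spherical functions of finite dimensional Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_\lambda(t)$, $\lambda\in\C^n$, $t\in\R^n$, be the Heckman-Opdam hypergeometric function for the root system $A_{n-1}$ with multiplicity $\theta$, or for $BC_n$ with multiplicities $k_1,k_2,\theta$ on the roots $e_i$, $2e_i$, $e_i\pm e_l$. We fix $\theta>0$, while $k_1,k_2\ge0$ may depend on $n$. Let $W$ be the Weyl group and $\rho$ the weighted half-sum of positive roots. The bounded functions $F_\lambda$ are those for which $\re\lambda$ lies in the convex hull $\co(W\rho)$, see \cite{HJ}, \cite{NPP}.

R\"osler, Koornwinder and Voit \cite{RKV} proved that for fixed $n$ and $k_1\to\infty$, functions of type BC tend to functions of type A. They concluded that all Olshanski spherical functions of the infinite dimensional non-compact Grassmannians of \emph{finite} rank are limits of ordinary spherical functions. In this paper the rank tends to infinity.

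Put $N=n\theta$ and $\rho_0=\rho_1+\theta/2$, and define
\begin{equation}\label{ykappa}
\begin{aligned}
y&=e^x-1, & \kappa(\zeta)&=\frac{\rho_0-\zeta}{N} &&\text{in type A},\\
y&=\sinh^2\frac x2, & \kappa(\zeta)&=\frac{\rho_0^2-\zeta^2}{NM} &&\text{in type BC},
\end{aligned}
\end{equation}
where $M=(n-1)\theta+k_1+k_2$. We shall show that in large rank $F_\lambda$ is governed by the product
\begin{equation}\label{Pi}
\Pi_\lambda(x)=\prod_{i=1}^n\Bigl(\frac{1+\kappa(\rho_i)y}{1+\kappa(\lambda_i)y}\Bigr)^{\theta}.
\end{equation}
Let $\lambda(n)\in\C^n$ be any sequence with $\re\lambda(n)\in\co(W\rho)$. Our main result, Theorem~\ref{criterion}, states that the functions $F_{\lambda(n)}(t_1,\dots,t_r,0,\dots,0)$ converge locally uniformly on every $\R^r$ if and only if $\Pi_{\lambda(n)}$ converges locally uniformly to a function $\Phi$, and that then
\begin{equation}\label{limit-intro}
\lim_{n\to\infty}F_{\lambda(n)}(t_1,\dots,t_r,0,\dots,0)=\Phi(t_1)\cdots\Phi(t_r).
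\end{equation}
It rests on an approximation with error $O(n^{-1/2}\log n)$ which is uniform in $k_1$ and $k_2$.

We next determine the possible limits. In type A they are exactly the continuous functions $\Phi$ with $\Phi(0)=1$ whose modulus has the form
\begin{equation}\label{canonical}
|\Phi(x)|=\exp\Bigl(-\int_{[-1,1]}\frac{d\gamma(u)}{(\coth\frac x2-u)^2}\Bigr)
\prod_{l\ge1}\Bigl(1+\frac{\beta_l^2}{(\coth\frac x2-\alpha_l)^2}\Bigr)^{-\theta/2}
\end{equation}
with a finite measure $\gamma\geq0$, numbers $\alpha_l\in[-1,1]$, and $\beta_l\ge0$ with $\sum\beta_l^2<\infty$. In type BC with $k_1+k_2=o(n)$ they are exactly the products $\Phi(x)\Phi(-x)$ of these functions. So in infinite rank, type BC reduces to type A already at fixed multiplicities. Finally, if unbounded functions $F_\lambda$ are admitted, then \emph{every} continuous $\Phi$ with $\Phi(0)=1$ (even, in type BC) occurs in \eqref{limit-intro}. This extends the approximation theorem of \cite{RKV} for Olshanski spherical functions to infinite rank.

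Two examples may illustrate \eqref{limit-intro}. In type A, let $\lambda(n)$ consist of the half-sum of $A_{n-2}$ and one further entry $\ii sN/2$, with $s\in\R$. Then
\[\Phi(x)=\bigl(\cosh\tfrac x2-\ii s\sinh\tfrac x2\bigr)^{-\theta}.\]
In type BC with fixed multiplicities, let $\lambda(n)$ arise from $\rho$ by replacing $\rho_1$ with $\ii sN$. Only one factor in \eqref{Pi} is non-trivial, and the limit is
\[\bigl(1+(1+s^2)\sinh^2\tfrac x2\bigr)^{-\theta}=\Phi(x)\Phi(-x).\]

Convergence criteria in growing rank go back to the theorem of Vershik and Kerov \cite{VK} on characters of $U(n)$. The compact case, that is, Jack and Jacobi polynomials, was treated by Okounkov and Olshanski \cite{OO1}, \cite{OO2}. For the Euclidean case, that is, Bessel functions, see Olshanski and Vershik \cite{OV}, Assiotis and Najnudel \cite{AN}, and Brennecken and R\"osler \cite{BR}. Products resembling \eqref{Pi} occur in these works as generating functions. For spaces of non-compact type, the positive definite spherical functions in infinite rank were studied by Olshanski \cite{Ol} and Pickrell \cite{P}, and they are limits of finite dimensional ones by \cite{Ol}. We know of no earlier convergence criterion in this case. The papers \cite{MP}, \cite{H} on type A concern a different regime, in which $t$ has full rank.

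In the compact and Euclidean cases the functions are characteristic functions of probability measures, so that convergence can be decided from Taylor coefficients at the origin. This method does not apply here: by \eqref{canonical}, a limit need not be differentiable anywhere. We use instead the Cherednik equations along a ray. As in the estimates of Opdam \cite{O} and Schapira \cite{S}, we regard them as a system of ordinary differential equations on a Weyl group orbit with non-negative off-diagonal coefficients. The main new point is that for $r=1$ the associated linear problem is solved explicitly by commuting $2\times2$ matrices. This yields both an approximate solution and a positive weight which controls the error.

The paper is arranged as follows. Section 2 contains the notation and the differential system. In Section 3 we estimate the product $\Pi_\lambda$, and in Section 4 we construct the approximate solution and the weight. The convergence criterion is proved in Section 5, and the limits are determined in Section 6. Section 7 contains the application to infinite dimensional Grassmannians.

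\section{Notation and preliminaries}

Both root systems are considered in $\R^n$, with positive roots $e_i-e_l$ $(i<l)$ in type A and $e_i,\,2e_i,\,e_i\pm e_l$ $(i<l)$ in type BC. Thus $\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha$ is given by
\[\rho_i=\tfrac\theta2(n+1-2i)\qquad\text{and}\qquad\rho_i=\tfrac12k_1+k_2+\theta(n-i),\]
respectively. Let $s_\alpha$ be the reflection in $\alpha$ and $w_0$ the longest element of $W$. By \cite[Theorem 3.15]{O}, the Cherednik kernel $G_\lambda$ is an analytic function on $\R^n$ with $G_\lambda(0)=1$ and
\begin{equation}\label{Cherednik}
\partial_pG_\lambda(t)+\sum_{\alpha>0}k_\alpha\langle\alpha,p\rangle
\frac{G_\lambda(t)-G_\lambda(s_\alpha t)}{1-e^{-\langle\alpha,t\rangle}}
=\langle\lambda+\rho,p\rangle\, G_\lambda(t)\qquad(p\in\R^n).
\end{equation}
In type A it is an exponential in the direction $e_1+\dots+e_n$. The hypergeometric function $F_\lambda(t)=|W|^{-1}\sum_wG_\lambda(wt)$ is $W$-invariant in both variables. For $t\in\R^r$, $r\le n$, we abbreviate $F_\lambda(t)=F_\lambda(t,0,\dots,0)$.

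Throughout, $C$ denotes positive constants which depend only on $\theta$ and on the numbers $r,T,D$ introduced below. They do not depend on $n$, $k_1$, $k_2$ or $\lambda$. We always assume that $n$ exceeds such a constant.

\subsection{The differential system}
Let $I=\{1,\dots,n\}$ in type A and $I=\{\pm1,\dots,\pm n\}$ in type BC, ordered by $1\prec\dots\prec n\prec-n\prec\dots\prec-1$. Put $e_{-i}=-e_i$ and $\lambda_a=\langle\lambda,e_a\rangle$ for $a\in I$. The group $W$ acts on $I$, and it acts transitively on
\[X=\{\ba=(a_1,\dots,a_r)\in I^r:\ |a_1|,\dots,|a_r|\text{ are distinct}\}.\]
We write $\mathbb E$ for the mean over $X$. Fix $t\in\R^r$ with $0<|t_j|\le T$ and put
\[t_\ba=\sum_jt_je_{a_j},\qquad \phi_s(u)=\frac{u}{e^{su}-1},\qquad U(s,\ba)=G_{w_0\lambda}(s\,w_0t_\ba).\]
Then $U(0,\cdot)=1$ and $\mathbb E\,U(1,\cdot)=F_\lambda(t)$. By \eqref{Cherednik} we have $\partial_sU=B_\lambda(s)U$ for $s>0$, where
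\begin{equation}\label{B}
B_\lambda(s)g(\ba)=\langle\lambda-\rho,t_\ba\rangle g(\ba)
+\sum_{\alpha>0}k_\alpha\,\phi_s(\langle\alpha,t_\ba\rangle)\bigl(g(s_\alpha\ba)-g(\ba)\bigr).
\end{equation}
The off-diagonal entries of this matrix are non-negative. Since $\phi_s(-u)-\phi_s(u)=u$, its transpose is given by the same formula with $\lambda+\rho$ in place of $\lambda-\rho$ and $\phi_s(-u)$ in place of $\phi_s(u)$.

For real $x\ne0$, let $A_\lambda(x)$ be the operator \eqref{B} with $r=1$, $t=1$ and $s=x$. It acts on functions on $I$.

\begin{lemma}\label{interaction}
Let $0<s\le1$, and let $\varepsilon_a\le C$ depend only on $|a|$. Suppose that $|g_j(a)-1|\le Cs\varepsilon_a$ for $a\in I$ and $j\le r$, and put $g(\ba)=\prod_jg_j(a_j)$. Then
\[\Bigl|B_\lambda(s)g(\ba)-\sum_jt_j\,\bigl(A_\lambda(st_j)g_j\bigr)(a_j)\prod_{j'\ne j}g_{j'}(a_{j'})\Bigr|\le C\sum_j\varepsilon_{a_j}.\]
The same holds for the transposed operators.
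\end{lemma}

\begin{proof}
We have $t_j\phi_{st_j}(u)=\phi_s(t_ju)$. So the terms with $\lambda\mp\rho$ cancel, as do the terms of all roots whose reflection moves at most one of the $a_j$. At most $r^2$ roots remain. Each has multiplicity $\theta$ and interchanges two indices $|a_j|$, $|a_{j'}|$. For such a root put $\delta_j=g_j(s_\alpha a_j)-g_j(a_j)$. Then $|\delta_j|,|\delta_{j'}|\le Cs(\varepsilon_{a_j}+\varepsilon_{a_{j'}})$. As $|\phi_s(u)-1/s|\le|u|$, the root contributes at most $C(|\delta_j\delta_{j'}|/s+|\delta_j|+|\delta_{j'}|)$.
\end{proof}

\subsection{The product $\Pi_\lambda$}
For $D\ge0$ let $\Lambda_D$ be the set of all
\begin{equation}\label{decomp}
\lambda=\xi+\ii\eta+\delta\qquad\text{with}\quad\xi\in\co(W\rho),\quad\eta\in\R^n,\quad\delta\in[-D,D]^n.
\end{equation}
The condition $\xi\in\co(W\rho)$ means that $(\xi_a)_{a\in I}$ is majorized by $(\rho_a)_{a\in I}$. For $x\ne0$ put
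\[Z(x)=\tfrac N2\coth\tfrac x2\quad\text{in type A},\qquad Z(x)=\sqrt{\rho_0^2+NM/y}\quad\text{in type BC}.\]
For $x>0$, the function $\Delta(x)=Z(x)-\rho_0$ equals $N/y$ and $NM/(y(Z+\rho_0))$, respectively. In type BC we have $N,\rho_0\le2M$. Hence $\Delta$ is decreasing, and
\begin{equation}\label{Delta}
\Delta(x')\ge n/C,\qquad\Delta(x')\ge\Delta(x)\,y(x)/y(x')\qquad(0<x\le x'\le T).
\end{equation}
For $\lambda\in\Lambda_D$ and $|x|\le T$ we may therefore define, with principal logarithms,
\begin{equation}\label{L}
L_\lambda(x)=\mathcal L_\lambda(Z(x)),\qquad \mathcal L_\lambda(u)=\theta\sum_{a\in I}\log\frac{u-\rho_a}{u-\lambda_a},\qquad L_\lambda(0)=0.
\end{equation}
Then $\Pi_\lambda=\exp L_\lambda$ is the product \eqref{Pi}. It is $W$-invariant in $\lambda$, and by \eqref{Delta}
\begin{equation}\label{removedelta}
|L_\lambda(x)-L_{\xi+\ii\eta}(x)|\le C\qquad(|x|\le T).
\end{equation}
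Negative arguments are reduced to positive ones by the following symmetry, in which $\lambda^*=-w_0\lambda$:
\begin{equation}\label{symmetry}
L_\lambda(-x)=L_{\lambda^*}(x),\qquad A_\lambda(-x)_{a,a'}=-A_{\lambda^*}(x)_{w_0a,w_0a'}.
\end{equation}

\section{Some estimates for $\Pi_\lambda$}

The modulus of $\Pi_\lambda$ is controlled by a positive measure.

\begin{lemma}\label{modulus}
Let $\lambda=\xi+\ii\eta\in\Lambda_0$. The function $H(u)=\sum_a\bigl((\rho_a-u)_+-(\xi_a-u)_+\bigr)$ is non-negative and supported in $[-\rho_1,\rho_1]$, and
\begin{equation}\label{modrep}
-\re L_\lambda=\theta\int\frac{H(u)\,du}{(Z-u)^2}+\frac\theta2\sum_{a\in I}\log\Bigl(1+\frac{\eta_a^2}{(Z-\xi_a)^2}\Bigr)=\int\frac{d\nu_\lambda(\zeta)}{|Z-\zeta|^2}
\end{equation}
with a positive measure $\nu_\lambda$ on the strip $|\re\zeta|\le\rho_1$. For $0<\tau\le T$ and $0\le x\le T$,
\begin{equation}\label{Harnack}
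0\le-\re L_\lambda(\pm x)\le-\frac{y(T)^2}{y(\tau)^2}\,\re L_\lambda(\pm\tau).
\end{equation}
\end{lemma}

\begin{proof}
The properties of $H$ express majorization. The first equality in \eqref{modrep} follows from $\sum_a(f(\rho_a)-f(\xi_a))=\int f''H$ with $f(u)=-\log|Z-u|$. For the second, let $\nu_\lambda$ be the sum of $\theta H(u)du$ and the measures $\theta v\,dv$ on the segments $\xi_a+\ii v$, $0\le v\le|\eta_a|$. Finally, $|Z(x)-\zeta|\ge|Z(\tau)-\zeta|\,\Delta(T)/\Delta(\tau)$ on the strip. Now use \eqref{Delta} and \eqref{symmetry}.
\end{proof}

Our estimates will be made under the assumption
\begin{equation}\label{assumption}
\lambda\in\Lambda_D,\qquad0<\tau\le T,\qquad|L_\lambda(x)|\le D\quad\text{for }|x|\le\tau.
\end{equation}
It will be important that the constants do not depend on $\tau$. By $W$-invariance we take $\xi$ in \eqref{decomp} to be dominant. We write $\Delta_0=\Delta(\tau)$ and $Y=y(\tau)$.

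\begin{lemma}\label{squares}
Under assumption \eqref{assumption},
\[\sum_{i=1}^n|\lambda_i-\rho_i|^2+\sum_{i=1}^n|\xi_i-\rho_i|^2\le C\Delta_0^2.\]
\end{lemma}

\begin{proof}
By \eqref{removedelta} and \eqref{Delta} we may assume $\delta=0$. Let $Z=Z(\tau)$ and $q_a=(Z-\rho_a)/(Z-\xi_a)$. Along the order $\prec$, the numbers $1/(Z-\xi_a)$ decrease, the partial sums of $\xi_a-\rho_a$ are non-positive, and the total sum is zero. Summation by parts gives $\sum_a(q_a-1)\le0$. Therefore
\[\sum_a(q_a-1-\log q_a)+\frac12\sum_a\log\Bigl(1+\frac{\eta_a^2}{(Z-\xi_a)^2}\Bigr)\le-\frac1\theta\re L_\lambda(\tau)\le C.\]
All terms on the left are non-negative. Hence $1/C\le q_a\le C$, and the sums $\sum(q_a-1)^2$ and $\sum\eta_a^2/(Z-\xi_a)^2$ are bounded. For $1\le i\le n$ we have $Z-\xi_i\le C(Z-\rho_i)\le C(\Delta_0+N)\le C\Delta_0$, and the assertion follows.
\end{proof}

Let $\zeta$ be within distance $\theta/2$ of one of the numbers $\lambda_i,\xi_i,\rho_i$, or, in type BC, of their negatives. By the lemma, $|\zeta-\rho_0|\le C\Delta_0$ in the first case and $|\zeta+\rho_0|\le C\Delta_0$ in the second. Moreover, $\kappa(\zeta)Y$ equals $(\rho_0-\zeta)/\Delta_0$ in type A and $(\rho_0^2-\zeta^2)/(\Delta_0(\Delta_0+2\rho_0))$ in type BC, and $\re\kappa(\zeta)\ge-C/n$. For any two such numbers $\zeta,\zeta'$ and $0\le y\le Y$ we obtain
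\begin{equation}\label{kappa}
|\kappa(\zeta)|Y\le C,\qquad\re(1+\kappa(\zeta)y)\ge\tfrac12,\qquad|\kappa(\zeta)-\kappa(\zeta')|Y\le C\frac{|\zeta-\zeta'|}{\Delta_0}.
\end{equation}

The phase of $\Pi_\lambda$ may oscillate, but not by much.

\begin{lemma}\label{variation}
Under assumption \eqref{assumption}, $\int_{-\tau}^\tau|L_\lambda'(x)|\,dx\le C\log n$.
\end{lemma}

\begin{proof}
By \eqref{symmetry} it suffices to consider $[0,\tau]$. Regard $L_\lambda$ as a function of $y\in[0,Y]$. By \eqref{Pi} and \eqref{kappa}, it is holomorphic and bounded by $Cn$ within distance $Y/C$ of this interval. By Bernstein's estimate \cite[Theorem 8.1]{T}, its $m$-th Chebyshev coefficient is at most $Cne^{-m/C}$. Truncate the expansion at a degree $m\le C\log n$ for which the remainder has supremum and total variation at most $1$. The truncation is bounded by $D+1$, and its real and imaginary parts have at most $m$ intervals of monotonicity. Its variation is thus at most $Cm$.
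\end{proof}

\section{An approximate solution in one variable}

We first solve the equation $A_\lambda(x)v=\mathrm{const}$ exactly. Let $x>0$ and put
\[b=\frac1{e^x-1},\qquad c=\coth\frac x2=2b+1,\qquad\sigma=\rho_n-\frac\theta2=\rho_0-N.\]
By \eqref{B}, the entry $(a,a')$ of $A_\lambda(x)$ is $\theta b$ for $a\prec a'$ and $\theta(b+1)$ for $a'\prec a$, unless $a'=-a$. The entries $(i,-i)$ and $(-i,i)$, $i>0$, are
\[f=k_1b+\frac{2k_2}{e^{2x}-1}\qquad\text{and}\qquad f+k_1+2k_2=f+2\sigma+\theta.\]
The diagonal entries are $\lambda_a-Z_0$, with $Z_0=\theta(n-1)c/2$ in type A and $Z_0=\theta(n-1)c+f+\rho_n$ in type BC. In particular,
\begin{equation}\label{transpose}
A_\lambda(x)_{a',a}=A_{w_0\lambda}(x)_{w_0a,w_0a'}.
\end{equation}

In type BC we encode a function $v$ on $I$ by the columns $\omega_i=(v(i),-v(-i))^{\mathsf T}$, $1\le i\le n$. With $f_0=f-\theta b$ we put
\[K=\begin{pmatrix}Nc+f_0+\sigma&f_0\\-f_0-2\sigma&-Nc-f_0-\sigma\end{pmatrix},\quad
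\bp=\begin{pmatrix}1\\1\end{pmatrix},\quad\bq=\begin{pmatrix}1\\-1\end{pmatrix},\quad h=Nc.\]
From $2\coth x=c+1/c$, $c^2=1+1/y$ and $N+2\sigma=M+k_2$ one obtains
\begin{equation}\label{K}
(K-\sigma)\bq=h\bp,\qquad(K+\sigma)\bp=E\bq,\qquad K^2=\sigma^2+hE=Z^2,
\end{equation}
where $E=Mc+k_2/c$. In type A we use the scalars $\omega_i=v(i)$, $K=Z$, $\bp=\bq=1$ and $h=N(b+1)$. The first identity in \eqref{K} then holds as well.

Comparison with the entries listed above shows that the column $(A_\lambda v(i),A_\lambda v(-i))^{\mathsf T}$, or the number $A_\lambda v(i)$ in type A, equals
\begin{equation}\label{rows}
\theta\Sigma\,\bp-\theta\sum_{l>i}\omega_l-\bigl(K-\lambda_i+\tfrac\theta2\bigr)\omega_i,
\qquad\Sigma=b\sum_{a\in I}v(a)+\sum_{l=1}^nv(l).
\end{equation}

\begin{lemma}\label{exact}
Let $|\re\lambda_i|+\theta/2<Z$ for all $i$. Put $S(\zeta)=h(K-\zeta)^{-1}$ and define $v_\lambda$ by
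\begin{equation}\label{omega}
\omega_i=S\bigl(\lambda_i-\tfrac\theta2\bigr)\,\Omega_i,\qquad
\Omega_i=\Omega_i(\lambda)=\prod_{l>i}\Bigl(1-\frac\theta hS\bigl(\lambda_l-\tfrac\theta2\bigr)\Bigr)\bp.
\end{equation}
Then $v_\rho=1$, and $A_\lambda(x)v_\lambda$ is constant on $I$, with value
\begin{equation}\label{z}
z_\lambda=Z'\,Q_-\Bigl(\exp\frac{\mathcal L_\lambda(Z+\frac\theta2)-\mathcal L_\lambda(Z-\frac\theta2)}\theta-1\Bigr).
\end{equation}
Here $Q_-=1$ in type A and $Q_-=Q(-Z)$ in type BC, where
\[Q=\frac{P_\lambda}{P_\rho},\qquad P_\lambda(u)=\prod_{l=1}^n\frac{u-\lambda_l-\theta/2}{u-\lambda_l+\theta/2}.\]
\end{lemma}

\begin{proof}
The factors of $\Omega_i$ are those of $P_\lambda(K)$. For $\lambda=\rho$ the products telescope, which gives $\omega_i=h(K-\sigma)^{-1}\bp=\bq$ and $P_\rho(u)=(u-\rho_0)/(u-\sigma)$. In general $\theta\omega_i=h(\Omega_i-\Omega_{i-1})$, so that $\theta\sum_{l>i}\omega_l=h(\bp-\Omega_i)$. Hence \eqref{rows} equals $z_\lambda\bp$ with $z_\lambda=\theta\Sigma-h$.

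We have $\Sigma=\ell(\sum_l\omega_l)$ with a linear form $\ell$ satisfying $\ell(\bq)=h/N$ and, in type BC, $\ell(\bp)=1$. Further,
\[\theta\sum_l\omega_l=(1-P_\lambda(K))(K-\sigma)\bq=N\bq+(1-Q(K))(K-\rho_0)\bq.\]
Thus $z_\lambda=\ell\bigl((1-Q(K))(K-\rho_0)\bq\bigr)$. In type A this is $Nb(b+1)(1-Q(Z))=Z'(Q(Z)-1)$. In type BC, \eqref{K} gives
\[\ell((K-\rho_0)\bq)=0,\qquad\ell(K(K-\rho_0)\bq)=c(Z^2-\rho_0^2)=-2ZZ'.\]
Since $K^2=Z^2$, the matrix $Q(K)$ is a scalar plus $\frac{Q(Z)-Q(-Z)}{2Z}K$. In both types we arrive at $z_\lambda=Z'(Q(Z)-Q_-)$. By \eqref{L}, $Q(Z)/Q_-$ is the exponential in \eqref{z}.
\end{proof}

Under assumption \eqref{assumption} put $\varepsilon_a=|\lambda_a-\rho_a|/\Delta_0+n^{-1/2}$. Lemma \ref{squares} shows that
\begin{equation}\label{eps}
\varepsilon_a\le C,\qquad\frac1{|I|}\sum_{a\in I}\varepsilon_a\le\frac C{\sqrt n}.
\end{equation}

\begin{proposition}\label{onevar}
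Assume \eqref{assumption}. There are functions $v$ and $\pi$ on $[-\tau,\tau]\times I$, Lipschitz in $x$ and equal to $1$ at $x=0$, with the following properties for $x\ne0$.
\begin{enumerate}
\item[\rm(1)] $|\partial_xv(x,a)|\le C\varepsilon_a/\tau$ and $|\partial_x\pi(x,a)|\le C/\tau$.
\item[\rm(2)] $A_\lambda(x)v(x,\cdot)$ is a constant $z(x)$, and $\int_{-\tau}^\tau|z-L_\lambda'|\,dx\le Cn^{-1/2}\log n$.
\item[\rm(3)] $x\,A_\xi(x)^{\mathsf T}\pi(x,\cdot)\le0$.
\item[\rm(4)] $\pi\ge1/C$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{symmetry} it suffices to treat $x>0$. We take $v=v_\lambda$ and $\pi(x,a)=v_{w_0\xi}(x,w_0a)$.

(1) On matrix functions on $[0,\tau]$ use the submultiplicative norm $\|g\|=\sup|g|+\tau\sup|g'|$. In types A and BC, respectively,
\begin{equation}\label{S}
S(\zeta)=\frac{e^x}{1+\kappa(\zeta)y},\qquad S(\zeta)=\frac{yc}M\cdot\frac{K+\zeta}{1+\kappa(\zeta)y}.
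\end{equation}
In type BC we have $yc=\frac12\sinh x$ and $yc^2=1+y$. So \eqref{K} shows that $\|ycK/M\|\le C$, and that this matrix maps $\bp$ to $\bq$ at $x=0$. Also $\|yc/M\|\le C\tau/M\le C/(\Delta_0+\rho_0)$, because $\Delta_0^2\le NM/Y$. In both types $\|y\|\le CY$. For the numbers $\zeta,\zeta'$ admitted in \eqref{kappa} it follows that
\[\|S(\zeta)\|\le C,\qquad\|S(\zeta)-S(\zeta')\|\le C|\zeta-\zeta'|/\Delta_0.\]
Moreover $\|\theta/h\|\le C/n$, and $\theta/h$ vanishes at $x=0$. Hence all partial products in \eqref{omega} have bounded norm, and $v=\pi=1$ at $x=0$. Changing one factor at a time and using Lemma \ref{squares}, we get
\begin{equation}\label{Omega}
\|\Omega_i(\lambda)-\Omega_i(\rho)\|+\|\Omega_i(w_0\xi)-\Omega_i(w_0\rho)\|\le Cn^{-1/2}.
\end{equation}
As $v_\rho=1$, this proves (1).

(2) For $|u-Z|\le\theta/2$, the segments joining $\rho_a$ and $\lambda_a$ have distance at least $\Delta/2$ from $u$, where $\Delta=\Delta(x)\ge\Delta_0\ge n/C$. Since $\sum_a|\lambda_a-\rho_a|\le C\sqrt n\,\Delta_0$, we obtain
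\[|\mathcal L_\lambda'(u)|+|\log Q_-|\le\frac{C\sqrt n\,\Delta_0}{\Delta^2}\le\frac C{\sqrt n},\qquad|\mathcal L_\lambda''(u)|\le\frac{C\sqrt n\,\Delta_0}{\Delta^3}.\]
As $L_\lambda'=Z'\mathcal L_\lambda'(Z)$, formula \eqref{z} yields
\[|z-L_\lambda'|\le Cn^{-1/2}|L_\lambda'|+C\sqrt n\,\Delta_0|\Delta'|/\Delta^3.\]
The integral of the last term over $[0,\tau]$ is at most $C\sqrt n/\Delta_0\le Cn^{-1/2}$. Now apply Lemma \ref{variation}.

(3) By \eqref{transpose}, $A_\xi^{\mathsf T}\pi=z_{w_0\xi}$. In \eqref{z} we now have $Z'<0$ and $Q_->0$. The function $\mathcal L_{w_0\xi}(u)=\mathcal L_\xi(u)=-\theta\int H(u')(u-u')^{-2}du'$ is non-decreasing for $u>\rho_1$. Therefore $z_{w_0\xi}\le0$.

(4) In type A this is immediate from \eqref{omega}, \eqref{S} and \eqref{kappa}. In type BC we have $w_0=-1$, and by \eqref{Omega} we may replace $\Omega_i(-\xi)$ by $\Omega_i(-\rho)$. Put $\sigma_i=\rho_i-\theta/2$ and $u=(n-i)/(nc)$. Telescoping and \eqref{K} give
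\[\Omega_i(-\rho)=(K+\sigma_i)^{-1}(K+\sigma)\bp=\frac{Z^2-\sigma^2}{Z^2-\sigma_i^2}\,(\bp-u\bq).\]
The scalar factor is at least $1$. For $\zeta=\xi_i+\theta/2\in[\theta/2,\rho_0]$,
\[(K-\zeta)(\bp-u\bq)=\bigl(E+u(\zeta-\sigma)\bigr)\bq-(\zeta+\sigma+uNc)\bp.\]
The two values encoded by this column are the sum and the difference of its coefficients. As $\zeta+\sigma\ge0$ and $\zeta\le N+\sigma$, both are at least
\[E-N-2\sigma-uN(c-1)=(c-1)\Bigl(M-\frac{k_2+(n-i)\theta}c\Bigr)\ge\frac{M(c-1)^2}c.\]
We have $y(c-1)^2=e^{-x}$. By \eqref{S}, the values encoded by $S(-\zeta)\Omega_i(-\rho)$ are therefore at least $e^{-x}/(1+\kappa(\zeta)y)\ge1/C$.
\end{proof}

\section{Limit transition as the rank tends to infinity}

\begin{theorem}\label{uniform}
Let $\theta,T,D>0$ and $r\in\mathbb N$. There are constants $C$ and $n_0$ such that the following holds for all $n\ge n_0$, in type A and in type BC with arbitrary $k_1,k_2\ge0$. If $\lambda\in\Lambda_D$, $0<\tau\le T$ and $|L_\lambda|\le D$ on $[-\tau,\tau]$, then
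\[\bigl|F_\lambda(t_1,\dots,t_r)-\Pi_\lambda(t_1)\cdots\Pi_\lambda(t_r)\bigr|\le C\,\frac{\log n}{\sqrt n}\qquad\text{for all }t\in[-\tau,\tau]^r.\]
\end{theorem}

\begin{proof}
We may assume that all $t_j\ne0$. With the functions of Proposition \ref{onevar} put, for $0\le s\le1$,
\[V(s,\ba)=\prod_j\Pi_\lambda(st_j)\,v(st_j,a_j),\qquad p(s,\ba)=\prod_j\pi(st_j,a_j).\]
By part (1) of the proposition, $|v(st_j,a)-1|\le Cs\varepsilon_a$ and $|\pi(st_j,a)-1|\le Cs$. So Lemma \ref{interaction} applies to both products. For the residual $\mathcal R=B_\lambda V-\partial_sV$ it gives
\[|\mathcal R(s,\ba)|\le C\sum_j\Bigl(\varepsilon_{a_j}+|t_j|\cdot\bigl|z-L_\lambda'v-\partial_xv\bigr|(st_j,a_j)\Bigr).\]
Each $a_j$ is uniformly distributed on $I$ under $\mathbb E$. By \eqref{eps}, Lemma \ref{variation} and parts (1), (2) of the proposition,
\begin{equation}\label{residual}
\int_0^1\mathbb E|\mathcal R(s,\cdot)|\,ds\le Cn^{-1/2}\log n.
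\end{equation}
For the weight $p$, Lemma \ref{interaction} and parts (1), (3), (4) give
\[1/C\le p\le C,\qquad\partial_sp+B_\xi^{\mathsf T}p\le Cp.\]

The error $\mathcal E=U-V$ satisfies $\partial_s\mathcal E=B_\lambda\mathcal E+\mathcal R$. The matrices $B_\lambda$ and $B_\xi$ have the same non-negative off-diagonal entries, and the real parts of their diagonal entries differ by at most $rTD$. Hence, entrywise and for almost all $s$,
\[\partial_s|\mathcal E|\le(B_\xi+rTD)|\mathcal E|+|\mathcal R|.\]
The function $m(s)=\mathbb E(p|\mathcal E|)$ is continuous on $[0,1]$, locally Lipschitz on $(0,1]$, and $m(0)=0$. We have just shown that $m'\le Cm+C\,\mathbb E|\mathcal R|$. Gronwall's inequality and \eqref{residual} yield $\mathbb E|\mathcal E(1,\cdot)|\le Cn^{-1/2}\log n$. Finally, $\mathbb E\,U(1,\cdot)=F_\lambda(t)$, while $\mathbb E\,V(1,\cdot)=\prod_j\Pi_\lambda(t_j)+O(n^{-1/2})$ by \eqref{eps}.
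\end{proof}

We now come to the convergence criterion. The case $D=0$ covers all bounded hypergeometric functions.

\begin{theorem}\label{criterion}
Fix $\theta>0$ and $D\ge0$. Consider type A, or type BC with arbitrary sequences $k_1(n),k_2(n)\ge0$. For spectral parameters $\lambda(n)\in\Lambda_D\subset\C^n$ the following are equivalent.
\begin{enumerate}
\item[\rm(1)] For every $r$, the functions $F_{\lambda(n)}$ converge locally uniformly on $\R^r$.
\item[\rm(2)] This holds for $r=1$.
\item[\rm(3)] The products $\Pi_{\lambda(n)}$ converge locally uniformly on $\R$ to a function $\Phi$.
\end{enumerate}
In this case $\Phi$ has no zeros, and $F_{\lambda(n)}(t)\to\Phi(t_1)\cdots\Phi(t_r)$.
\end{theorem}

\begin{proof}
Write $L_n=L_{\lambda(n)}$. In view of Theorem \ref{uniform}, it suffices to show that each of (2) and (3) implies that the $L_n$ are uniformly bounded on any interval $[-T,T]$ for large $n$. Let $f_n(x)=F_{\lambda(n)}(x)$ in case (2) and $f_n=\Pi_{\lambda(n)}$ in case (3). The $f_n$ are bounded and equicontinuous on $[-T,T]$, and $f_n(0)=1$.

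For $D'>0$ let $\tau_n(D')$ be the largest $\tau\le T$ with $|L_n|\le D'$ on $[-\tau,\tau]$. Since Theorem \ref{uniform} is uniform in $\tau$, we have in both cases
\begin{equation}\label{stopped}
f_n=e^{L_n}(1+o(1))\quad\text{uniformly for }|x|\le\tau_n(D').
\end{equation}
Choose $0<\tau_0<T$ such that $|f_n-1|\le1/4$ on $[-\tau_0,\tau_0]$. On the circle $|w|=1$ we have $|e^w-1|\ge3-e>1/4$. So \eqref{stopped} forces $\tau_n(1)>\tau_0$ for large $n$. By \eqref{removedelta} and \eqref{Harnack} there is then a constant $D_1$ with $|\re L_n|\le D_1$ on all of $[-T,T]$.

By equicontinuity there is a constant $D_2$ with the following property: if $|f_n|\ge\frac12e^{-D_1}$ on an interval $[-\tau,\tau]\subset[-T,T]$, then the continuous logarithm of $f_n$ vanishing at $0$ is bounded by $D_2$ on this interval. Apply \eqref{stopped} with $D'=D_2+1$. It shows that $|L_n|\le D_2+o(1)$ for $|x|\le\tau_n(D')$. Hence $\tau_n(D')=T$ for large $n$.
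\end{proof}

\begin{remark}
For fixed $n$, $k_2$ and $\mu\in\C^n$, the product $\Pi_{\rho+\mu}(x)$ of type BC tends, as $k_1\to\infty$, to the product $\Pi_{\rho+\mu}(\log\cosh^2\frac x2)$ of type A. This is the change of variables in the limit transition of \cite{RKV}.
\end{remark}

\section{The limit functions of type BC and type A}

Fix the multiplicities for each $n$. We call $\Phi$ a \emph{limit function} if \eqref{limit-intro} holds locally uniformly on every $\R^r$ for some sequence $\lambda(n)\in\C^n$. We call it a \emph{bounded limit} if one can take $\lambda(n)\in\Lambda_0$. A diagonal argument shows that both classes are closed under locally uniform convergence.

\begin{theorem}\label{classification}
\begin{enumerate}
\item[\rm(1)] The bounded limits of type A are exactly the continuous functions $\Phi:\R\to\C$ with $\Phi(0)=1$ whose modulus has the form \eqref{canonical}.
\item[\rm(2)] If $k_1+k_2=o(n)$, then the bounded limits of type BC are exactly the functions $\Phi(x)\Phi(-x)$, where $\Phi$ is a bounded limit of type A.
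\end{enumerate}
\end{theorem}

\begin{proof}
In type BC all functions are even, and we take $x>0$. In both types $\rho_0/Z(x)\to1/c=\tanh\frac x2$ locally uniformly. The points $\rho_a/\rho_0$ have spacing $\theta/\rho_0$ and fill $[-1,1]$, apart from a gap of length $o(1)$.

Suppose that $\Pi_{\lambda(n)}$ converges, with $\lambda(n)=\xi+\ii\eta\in\Lambda_0$. Let $\gamma_n=\theta\rho_0^{-1}H(\rho_0u)du$. List the pairs $(\xi_i,|\eta_i|)/\rho_0$, $1\le i\le n$, as $(\alpha_{n,l},\beta_{n,l})$ with decreasing $\beta_{n,l}$. As the limit does not vanish at $x=1$, formula \eqref{modrep} shows that the masses of the $\gamma_n$ and the sums $\sum_l\beta_{n,l}^2$ are bounded. Consider type A. Along a subsequence,
\[(\alpha_{n,l},\beta_{n,l})\to(\alpha_l,\beta_l),\qquad\gamma_n+\frac\theta2\sum_l\beta_{n,l}^2\delta_{\alpha_{n,l}}\to\gamma+\frac\theta2\sum_l\beta_l^2\delta_{\alpha_l}\]
weakly, with a measure $\gamma\ge0$. Since $\log(1+w)=w+O(w^2)$ and $\sum_{l>m}\beta_{n,l}^4=O(1/m)$ uniformly in $n$, formula \eqref{modrep} turns into \eqref{canonical}. In type BC, $H$ is even and the indices $\pm i$ contribute at $\pm x$. The same argument, with $\gamma_n/2$ in place of $\gamma_n$, shows that the modulus of the limit is the product of the expression \eqref{canonical} at $x$ and at $-x$. The limit has a continuous even phase, which can be split into two equal parts. So it has the stated form.

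For the converse, let $0\le\psi\in C_c^\infty(-1,1)$, let $\chi$ be real and continuous on $[-1,1]$, and let finitely many pairs $(\alpha_l,\beta_l)$ be given. In type BC take $\psi$ even and $\chi$ odd. Put
\[\xi_i=\rho_i+\frac{\rho_0}\theta\Bigl(\psi\Bigl(\frac{\rho_i+\theta/2}{\rho_0}\Bigr)-\psi\Bigl(\frac{\rho_i-\theta/2}{\rho_0}\Bigr)\Bigr),\qquad\eta_i=\chi(\rho_i/\rho_0).\]
Then $\xi_i-\xi_{i+1}=\theta+O(1/n)$, and $\xi_n=\rho_n(1+O(1/n))$ in type BC. So $\xi$ is dominant for large $n$. The partial sums of $\xi_i-\rho_i$ telescope. They are non-positive, and in type A the total sum vanishes. Hence $\xi\in\co(W\rho)$. For each $l$ choose an index $a\in I$ with $\rho_a/\rho_0\to\alpha_l$, with distinct values $|a|$, and add $\rho_0\beta_le_a$ to $\eta$. Riemann sums in \eqref{L} give, locally uniformly in $x$,
\[L_{\xi+\ii\eta}(x)\to-\int_{-1}^1\frac{\psi(u)\,du}{(c-u)^2}+\ii\int_{-1}^1\frac{\chi(u)\,du}{c-u}-\theta\sum_l\log\Bigl(1-\frac{\ii\beta_l}{c-\alpha_l}\Bigr),\]
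where in type BC the last sum also contains the pairs $(-\alpha_l,-\beta_l)$. By Theorem \ref{criterion}, the exponentials of these functions are bounded limits. Their moduli are dense among the asserted ones, and they do not depend on $\chi$. The closure of the space of functions $\int\chi(u)(c-u)^{-1}du$ contains $\tanh^m\frac x2$ for all $m\ge1$ in type A, and for all even $m\ge2$ in type BC. By the Weierstrass theorem it contains all admissible phases. As the class of bounded limits is closed, the proof is complete.
\end{proof}

For real-valued functions the criterion takes the classical form of a condition on power sums.

\begin{corollary}\label{powersums}
Consider type BC with $k_1+k_2=o(n)$, and let $\lambda(n)\in\Lambda_0$ satisfy $\overline{\lambda(n)}\in W\lambda(n)$. Then the $F_{\lambda(n)}$ converge locally uniformly on every $\R^r$ if and only if
\[p_m(n)=\rho_0^{-2m}\sum_{i=1}^n\bigl(\lambda_i(n)^{2m}-\rho_i^{2m}\bigr)\]
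has a finite limit for every $m\ge1$.
\end{corollary}

\begin{proof}
Here $L_{\lambda(n)}$ is real. Let $\nu_n$ be the image of $\rho_0^{-2}\nu_{\lambda(n)}$ under $\zeta\mapsto\zeta/\rho_0$. By \eqref{L} and \eqref{modrep},
\[\mathcal L_{\lambda(n)}(\rho_0w)=-\int\frac{d\nu_n(\zeta)}{(w-\zeta)(w-\bar\zeta)}\qquad(w>1),\]
and this function has the expansion $\theta\sum_mp_m(n)w^{-2m}/m$ at infinity. The mass of $\nu_n$ is $-\theta p_1(n)$. It is bounded under either hypothesis; for convergent $F_{\lambda(n)}$ this was seen in the preceding proof. The $\nu_n$ are then supported in a fixed rectangle $|\re\zeta|\le1$, $|\mathrm{Im}\,\zeta|\le B$. So the integrals form a normal family on the complement of this rectangle in the Riemann sphere. By Vitali's theorem, they converge on $(1,\infty]$ if and only if their coefficients at infinity converge. Now apply Theorem \ref{criterion}.
\end{proof}

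Without boundedness there is no restriction on the limit at all.

\begin{theorem}\label{universal}
In type A, every continuous $\Phi:\R\to\C$ with $\Phi(0)=1$ is a limit function. In type BC, with arbitrary $k_1(n),k_2(n)\ge0$, the same holds for every even $\Phi$ of this kind.
\end{theorem}

\begin{proof}
Let $\chi$ be a complex continuous function on $\R$ with support in $(0,1)$, and put $\lambda_i=\rho_i+\chi(\kappa(\rho_i))$. These parameters lie in $\Lambda_D$ for a fixed $D$. By \eqref{L} and \eqref{Delta}, in both types
\[L_\lambda(x)=\sum_{i=1}^n\Bigl(\kappa\bigl(\rho_i-\tfrac\theta2\bigr)-\kappa\bigl(\rho_i+\tfrac\theta2\bigr)\Bigr)\frac{\chi(\kappa(\rho_i))\,y}{1+\kappa(\rho_i)y}+O(1/n).\]
The differences in the sum are the lengths in a partition of $[0,\kappa(\sigma)]$ with mesh $O(1/n)$. Here $\kappa(\sigma)=1$ in type A and $\kappa(\sigma)=1+k_2/M$ in type BC. By Theorem~\ref{criterion},
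\[\exp\int_0^1\frac{\chi(u)\,y}{1+uy}\,du\]
is a limit function. The closure of the space of these exponents contains $y/(1+uy)$ for $0\le u\le1$, and hence all powers $y^m$, $m\ge1$. By the Weierstrass theorem, every $\Phi$ as in the statement which has no zeros is a limit function. A continuous curve in $\C$ starting at $1$ can be approximated by such curves avoiding $0$, and so the general case follows.
\end{proof}

\section{Spherical functions of Grassmannians of infinite rank}

Let $\mathbb F=\R,\C$ or $\mathbb H$ and $d=\dim_\R\mathbb F$. We consider the Gelfand pairs
\[(G_n,K_n)=\bigl(U(p_n,n;\mathbb F),\,U(p_n;\mathbb F)\times U(n;\mathbb F)\bigr)\quad\text{and}\quad\bigl(GL(n,\mathbb F),\,U(n;\mathbb F)\bigr),\]
where $p_n>n$ is any increasing sequence. The double coset of $g\in G_n$ is determined by the vector $t(g)\in\R^n/W$ for which $g^*g$ has the eigenvalues $e^{\pm t_j}$ and $1$ in the first case, and $e^{t_j}$ in the second. The spherical functions are $g\mapsto F_\lambda(t(g))$, $\lambda\in\C^n$, with $\theta=d/2$. They are of type BC with $k_1=d(p_n-n)/2$, $k_2=(d-1)/2$ in the first case, and of type A in the second; see \cite[Section 6]{RKV}.

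Let $(G_\infty,K_\infty)$ be the inductive limit. Following \cite{F} and \cite{RKV}, an \emph{Olshanski spherical function} is a continuous $K_\infty$-biinvariant function $\varphi$ on $G_\infty$ with $\varphi(1)=1$ and
\begin{equation}\label{Olshanski}
\varphi(g)\varphi(g')=\lim_{n\to\infty}\int_{K_n}\varphi(gkg')\,dk.
\end{equation}
The next lemma is a form of Olshanski's multiplicativity theorem \cite{Ol}. We include the short proof, as we do not assume positive definiteness.

\begin{lemma}\label{mult}
The Olshanski spherical functions are the functions $\varphi(g)=\prod_j\Phi(t_j(g))$, where $\Phi$ is continuous, $\Phi(0)=1$, and $\Phi$ is even in the Grassmann case.
\end{lemma}

\begin{proof}
A continuous biinvariant function has the form $\varphi(g)=\tilde\varphi(t(g))$, where $\tilde\varphi$ is defined on finitely supported sequences and is continuous and $W$-invariant on each $\R^n$. Let $g,g'\in G_m$, and let $\mathcal V$ be the finite dimensional space on which $G_m$ acts. The matrix $g\cdot kg'k^{-1}$ differs from the identity only on $\mathcal V+k\mathcal V$. Its singular values are bounded, and they depend continuously on the compression of $k$ to $\mathcal V$, which determines the relative position of $\mathcal V$ and $k\mathcal V$. If the compression vanishes, the two spaces are orthogonal and $t(gkg')$ is the concatenation $t(g)\cup t(g')$. Under Haar measure on $K_n$ the compression tends to $0$ in probability. Thus \eqref{Olshanski} says that $\tilde\varphi(t)\tilde\varphi(t')=\tilde\varphi(t\cup t')$ for all $t,t'$.
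\end{proof}

Combining this with Theorems \ref{universal}, \ref{criterion} and \ref{classification} and the theorem of Helgason and Johnson \cite{HJ}, we obtain the following. Convergence is meant locally uniformly on each $G_m$.

\begin{theorem}
\begin{enumerate}
\item[\rm(1)] Every Olshanski spherical function of $(G_\infty,K_\infty)$ is a limit of spherical functions of the pairs $(G_n,K_n)$.
\item[\rm(2)] A sequence of bounded spherical functions with parameters $\lambda(n)$ converges if and only if the products $\Pi_{\lambda(n)}$ converge locally uniformly.
\item[\rm(3)] For $GL(n,\mathbb F)$, and for Grassmannians with $p_n/n\to1$, the limits of bounded spherical functions are exactly the functions $\prod_j\Phi(t_j(g))$, where $\Phi$ is a bounded limit of the corresponding type, as described in Theorem \ref{classification}.
\end{enumerate}
\end{theorem}

Part (2) applies in particular to all sequences of irreducible spherical unitary representations, and it requires no knowledge of the unitary dual. The positive definite spherical functions of a Grassmannian are real, so for $p_n/n\to1$ their convergence is decided by Corollary \ref{powersums}. We finally note that a bounded Olshanski spherical function need not be a limit of bounded spherical functions. The function with $\Phi(x)=\cos x$ is an example, since limits of bounded spherical functions have no zeros.

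\end{document}
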